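\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ct}{\mathbf{ct}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Bessel pairs on Cartan--Hadamard manifolds]{Bessel pairs on Cartan--Hadamard manifolds: a complete criterion and sharp remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $L^p$ Hardy identity in which curvature enters through a single density, which is nonnegative under an upper curvature bound. It leads to a necessary and sufficient condition for a Hardy inequality with radial weights to hold on every Cartan--Hadamard manifold with curvature at most $-b$. No monotonicity and no sign of the potential are assumed. Using the Cartan--Hadamard isoperimetric inequality, we also prove the Brezis--V\'azquez inequality with its sharp volume constant for arbitrary domains in every dimension $N\ge3$, and we obtain Sobolev remainders with the best Euclidean constant.
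\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge 3$ and let $\Omega\subset\R^N$ have finite volume. Brezis and V\'azquez \cite{BV} strengthened Hardy's inequality to
\begin{equation}\label{BV}
\int_\Omega|\nabla f|^2dx-\Big(\frac{N-2}{2}\Big)^2\int_\Omega\frac{f^2}{|x|^2}dx\ge z_0^2\Big(\frac{\omega_N}{|\Omega|}\Big)^{2/N}\int_\Omega f^2dx,\qquad f\in C_0^\infty(\Omega).
\end{equation}
Here $\omega_N$ is the volume of the unit ball and $z_\alpha$ is the first positive zero of the Bessel function $J_\alpha$. Ghoussoub and Moradifam \cite{GM} explained such improvements by an ordinary differential equation. One calls $(V,W)$ a \emph{Bessel pair} on an interval if $(V\varphi')'+W\varphi=0$ has a positive solution there. On a Euclidean ball, $\int V|\nabla f|^2\ge\int Wf^2$ is essentially equivalent to $(r^{N-1}V,r^{N-1}W)$ being a Bessel pair.

A Cartan--Hadamard manifold $\M$ is a complete, simply connected Riemannian manifold with sectional curvature $K\le0$. Fix $O\in\M$ and write $\rho=d(O,\cdot)$ and $B_R=\{\rho<R\}$. In polar coordinates the volume element is $r^{N-1}J(u,r)\,dr\,du$; we omit it from integrals. Hardy's inequality on $\M$ is due to Carron \cite{Car}. Flynn, Lam, Lu and Mazumdar \cite{FLLM} brought Bessel pairs to this setting with the following result.

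\medskip
\noindent\textbf{Theorem A.} \emph{Let $V,W>0$ be $C^1$, and let $\varphi>0$ solve $(r^{N-1}V\varphi')'+r^{N-1}W\varphi=0$ on $(0,R)$. On a complete manifold with injectivity radius at least $R$ at $O$, every $f\in C_0^\infty(B_R\setminus\{O\})$ satisfies}
\[
\int V|\nabla f|^2-\int Wf^2=\int V\varphi^2\Big|\nabla\frac f\varphi\Big|^2-\int V\frac{\varphi'}{\varphi}\frac{\partial_rJ}{J}f^2 .
\]

On a Cartan--Hadamard manifold $\partial_rJ\ge0$, so this gives a Hardy inequality \emph{when $\varphi$ is nonincreasing}. Euclidean $L^p$ versions are in \cite{DLL}, and optimal weights under negative curvature bounds are in \cite{BGGP}. The most general criterion we know is that of Riccati pairs, due to Kaj\'ant\'o, Krist\'aly, Peter and Zhao \cite{KKPZ}. It covers all $p>1$ and all upper curvature bounds. However, it is only sufficient, and it keeps the sign condition corresponding to $\varphi'\le0$ unless the Laplacian comparison is an equality.

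There is a second gap between the flat and curved theories. The versions of \eqref{BV} in \cite{FLLM,KKPZ} involve the radius of a ball about $O$ containing $\Omega$, instead of $|\Omega|$. Schwarz symmetrization does not repair this, even given the isoperimetric inequality. Indeed $|B_r|\ge\omega_Nr^N$, so the rearrangement of $\rho^{-2}$ lies above $|x|^{-2}$, which is the wrong side. The same obstruction arises for sharp Sobolev remainders. This article addresses both gaps.

\medskip
Fix $b\ge0$. Let $\s(r)=\sinh(\sqrt b\,r)/\sqrt b$, with $\s(r)=r$ if $b=0$, and let $\ct=\s'/\s$. Let $1<p<\infty$ and $0<R\le\infty$. Let $V>0$ and $W$ be continuous on $(0,R)$; $W$ may change sign. For $0\le t<R$ put
\[
A_t(r)=\s(r)^{N-2}\,\s\big((r-t)_+\big),\qquad Q_t(y)=\int_t^R\big(V|y'|^p-W|y|^p\big)A_t\,dr .
\]
Let $\mathcal E$ be the restriction of $\Hess\rho-\ct(\rho)\,\mathrm{Id}$ to $(\nabla\rho)^\perp$, and define
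\[
\mathcal K=-\Ric(\nabla\rho,\nabla\rho)-(N-1)b+(\tr\mathcal E)^2-|\mathcal E|^2,\qquad h(u,r)=\frac{r^{N-1}J(u,r)}{\s(r)^{N-2}} .
\]

\begin{theorem}\label{T1}
Let $\M$ be a complete manifold of dimension $N\ge2$ with injectivity radius at least $R$ at $O$. Let $f\in C_0^\infty(B_R\setminus\{O\})$ and $f_u(r)=f(\exp_O(ru))$. Then
\begin{align*}
\int_{B_R}\big(V(\rho)|\nabla f|^p-W(\rho)|f|^p\big)&=\int_{B_R}V(\rho)\big(|\nabla f|^p-|\partial_\rho f|^p\big)\\
&\quad+\int_{\mathbb S^{N-1}}\Big(Q_0(f_u)+\int_0^RQ_t(f_u)\,(\mathcal Kh)(u,t)\,dt\Big)du .
\end{align*}
If $K\le-b$, then $\mathcal K\ge0$.
\end{theorem}

The forms $Q_t$ do not depend on the manifold, and they contain exactly the information needed. Write $C_p(\xi,\eta)=|\xi|^p+(p-1)|\eta|^p-p|\eta|^{p-2}\eta\xi\ge0$.

\begin{theorem}\label{T2}
Let $N\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] On every $N$-dimensional Cartan--Hadamard manifold with $K\le-b$, for every $O$ and every $f\in C_0^\infty(B_R\setminus\{O\})$,
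\[
\int_{B_R}V(\rho)|\nabla f|^p\ge\int_{B_R}W(\rho)|f|^p .
\]
\item[(ii)] The same holds with $|\partial_\rho f|$ in place of $|\nabla f|$.
\item[(iii)] $Q_t(y)\ge0$ for all $t\in(0,R)$ and $y\in C_0^\infty(0,R)$.
\item[(iv)] For every $t\in(0,R)$ the equation
\begin{equation}\label{ode}
\big(A_tV|\varphi'|^{p-2}\varphi'\big)'+A_tW\varphi^{p-1}=0
\end{equation}
has a positive solution $\varphi_t$ on $[t,R)$ with $\varphi_t(t)=1$ and $\varphi_t'(t)=0$.
\end{enumerate}
In that case $Q_t(y)=\int_t^RA_tV\,C_p(y',y\varphi_t'/\varphi_t)\,dr$ for $t>0$, and every term on the right in Theorem \ref{T1} is nonnegative.
\end{theorem}

For $W\ge0$ we deduce that the monotonicity hypothesis of \cite{FLLM} is necessary. For general $W$ it is not necessary, and it cannot simply be dropped; see Corollaries \ref{C1} and \ref{C2}.

\medskip
Let $\M_b$ be the simply connected $N$-dimensional space of constant curvature $-b$. The next two theorems use the isoperimetric inequality
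\begin{equation}\tag{$I_b$}
|\partial E|\ge|\partial E^*|
\end{equation}
for bounded sets $E\subset\M$ of finite perimeter, where $E^*\subset\M_b$ is a ball with the volume of $E$. The generalized Cartan--Hadamard conjecture asserts $(I_b)$ whenever $K\le-b$. It is classical on $\M_b$ itself, for $N=3$ \cite{Kl}, and for $N=4$, $b=0$ \cite{Cr}. Recent preprints establish it for $b=0$, $N\le9$ \cite{CGW}, and for all $N$ and $b$ \cite{OAI,ADNR}. We keep $(I_b)$ as an explicit hypothesis to show where this input enters. Theorems \ref{T1} and \ref{T2} do not use it.

Let $f^*$ be the symmetric decreasing rearrangement of $|f|$ on $\M_b$, and let $|x|$ be the distance to its center. Put
\[
W_\nu(r)=\frac{\nu(N-2-\nu)}{\s(r)^2}+b\,\nu(N-1-\nu).
\]

\begin{theorem}\label{T3}
Let $\M$ be a Cartan--Hadamard manifold of dimension $N\ge3$ with $K\le-b$ that satisfies $(I_b)$. Let $\Omega\subset\M$ be open and of finite volume, and let $R$ be the radius of $\Omega^*$. Let $\frac12\le\nu\le\frac{N-2}2$ and $n=N-2\nu$. Suppose that $w\ge0$ is continuous and nonincreasing, and that $(\s^{n-1},\s^{n-1}w)$ is a Bessel pair on $(0,R)$. Then for every $O\in\M$ and $f\in C_0^\infty(\Omega)$,
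\[
\int_\Omega|\nabla f|^2-\int_\Omega W_\nu(\rho)f^2\ge\int_{\Omega^*}w(|x|)\,(f^*)^2 .
\]
In particular, \eqref{BV} holds on $\M$, with $\rho$ in place of $|x|$ and the same constant, whenever $K\le0$ and $(I_0)$ holds.
\end{theorem}

The critical Hardy constant corresponds to $\nu=\frac{N-2}2$ and is covered in every dimension. Our proof does not reach the weak potentials $0<\nu<\frac12$, and we leave that range open.

Finally, let $S_{N,p}$ be the best constant in $\|\nabla f\|_p^p\ge S_{N,p}\|f\|_{p^*}^p$ on $\R^N$, where $p^*=Np/(N-p)$.

\begin{theorem}\label{T4}
Let $\M$ be a Cartan--Hadamard manifold of dimension $N\ge3$ that satisfies $(I_0)$. Let $\varphi,\psi$ be positive solutions of $(r^{N-1}Vy')'+r^{N-1}Wy=0$ on $(0,R)$ such that
\[
\varphi'\le0,\qquad 0<\theta:=\frac r{N-2}\Big(\frac{\varphi'}\varphi-\frac{\psi'}\psi\Big)\le1 .
\]
Then for $f\in C_0^\infty(B_R\setminus\{O\})$,
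\[
\int_{B_R}\big(V(\rho)|\nabla f|^2-W(\rho)f^2\big)\ge S_{N,2}\Big(\int_{B_R}V(\rho)^{\frac N{N-2}}\theta(\rho)^{\frac{2(N-1)}{N-2}}|f|^{2^*}\Big)^{2/2^*}.
\]
If $\varphi/\psi\to0$ as $r\to0$, the constant is optimal already on $\R^N$.
\end{theorem}

Section 2 contains applications on general Cartan--Hadamard manifolds, and Section 3 treats $K\le-1$. The four theorems are proved in Section 4.

\section{Hardy inequalities on Cartan--Hadamard manifolds}

We use the Riccati form of the ground state representation; compare \cite{FS,KKPZ}. Let $p'=p/(p-1)$. If $\varphi>0$, put $Z=-\varphi'/\varphi$ and $X=V|Z|^{p-2}Z$. Then \eqref{ode} is equivalent to
\begin{equation}\label{ric}
(A_tX)'=A_t\big(W+(p-1)V^{1-p'}|X|^{p'}\big),
\end{equation}
and \eqref{ric} gives
\begin{equation}\label{pic}
A_t\big(V|y'|^p-W|y|^p\big)=A_tV\,C_p(y',-Zy)-\big(A_tX|y|^p\big)'.
\end{equation}
If \eqref{ric} holds with $\ge$, then so does \eqref{pic}.

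Suppose that $X$ solves \eqref{ric} for $t=0$. Multiply \eqref{pic} by the increasing function $m_t=A_t/A_0=\s(r-t)/\s(r)$ and integrate over $(t,R)$. This gives
\begin{equation}\label{shift}
Q_t(y)=\int_t^RA_tV\,C_p(y',-Zy)\,dr+\int_t^Rm_t'A_0X|y|^p\,dr .
\end{equation}

\begin{corollary}\label{C1}
If $W\ge0$, the conditions of Theorem \ref{T2} hold if and only if \eqref{ode} with $t=0$ has a positive nonincreasing solution on $(0,R)$.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{shift}, for $W$ of any sign. Conversely, let $X_t$ correspond to $\varphi_t$. Since $X_t(t)=0$ and $W\ge0$, \eqref{ric} gives $X_t\ge0$. By \eqref{upper} below, $A_tX_t$ is bounded on compact subsets of $(0,R)$, uniformly as $t\to0$. By \eqref{ric}, so is its derivative. A subsequence therefore converges locally uniformly, and yields a solution $X\ge0$ of \eqref{ric} with $t=0$. The corresponding $\varphi$ is nonincreasing.
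\end{proof}

\begin{corollary}\label{C2}
For $k>0$ consider the inequality
\begin{equation}\label{osc}
\int_\M|\nabla f|^2+\int_\M\Big(\rho^2+\frac{k(k+N-2)}{\rho^2}\Big)f^2\ge(N+2k)\int_\M f^2,\qquad f\in C_0^\infty(\M\setminus\{O\}),
\end{equation}
which is true and sharp on $\R^N$. If $N\ge4$ and $k\le\frac12$, it holds on every Cartan--Hadamard manifold. If $N=2$, then for every $k>0$ it fails on some Cartan--Hadamard surface.
\end{corollary}

\begin{proof}
Here $b=0$, $p=2$, $V=1$ and $W=N+2k-r^2-k(k+N-2)r^{-2}$. The Euclidean ground state is $\varphi=r^ke^{-r^2/2}$, with $X_0=r-k/r$. For $r>t$ take $X=X_0+kt/r^2$. A computation gives
\[
X'+\frac{A_t'}{A_t}X-X^2-W=\frac{kt}{r^3}\Big(N-4+2k-\frac{kt}r\Big)+t\Big(\frac1{r-t}-\frac{2k}r\Big).
\]
This is nonnegative if $N\ge4$ and $k\le\frac12$, and then $Q_t\ge0$ by \eqref{pic}.

If $N=2$, then \eqref{shift} gives $Q_t(\varphi)=t\int_t^\infty(r^{2k}-kr^{2k-2})e^{-r^2}dr$. As $t\to0$ the integral tends to $-\infty$ if $k\le\frac12$, and to $-\frac14\Gamma(k-\frac12)$ otherwise. After cutting off $\varphi$, we see that (iii) fails.
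\end{proof}

The earlier criteria cannot give \eqref{osc}. If some $X\ge0$ satisfied \eqref{ric} with $t=0$, even as an inequality, then \eqref{pic} would give $\int_r^\infty(\varphi'^2-W\varphi^2)A_0\ge0$. But this integral equals $A_0X_0\varphi^2(r)$, which is negative for $r<\sqrt k$.

In the rest of this section $N\ge3$ and $\M$ satisfies $(I_0)$.

\begin{corollary}\label{C3}
Let $\Omega\subset\M$ be open with finite volume and $f\in C_0^\infty(\Omega)$. For $0\le\alpha\le\frac{N-3}2$,
\[
\int_\Omega|\nabla f|^2-\Big(\frac{(N-2)^2}4-\alpha^2\Big)\int_\Omega\frac{f^2}{\rho^2}\ge z_\alpha^2\Big(\frac{\omega_N}{|\Omega|}\Big)^{2/N}\int_\Omega f^2 ,
\]
and the constant is optimal on each $\M$. Moreover, for $2\le q<2^*$,
\[
\int_\Omega|\nabla f|^2-\frac{(N-2)^2}4\int_\Omega\frac{f^2}{\rho^2}\ge c_q|\Omega|^{1-\frac2N-\frac2q}\|f\|_q^2,
\]
where $c_q$ is the best constant in this inequality for a Euclidean ball centered at the pole.
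\end{corollary}

\begin{proof}
Apply Theorem \ref{T3} with $b=0$, $\nu=\frac{N-2}2-\alpha$ and $w=z_\alpha^2/R^2$. The positive solution is $r^{-\alpha}J_\alpha(z_\alpha r/R)$. For optimality take $\Omega=B_\varepsilon$ and $f=\rho^{-\nu}y(\rho/\varepsilon)$ with $y\in C_0^\infty(0,1)$. Let $\varepsilon\to0$ and minimize over $y$.

For the second inequality put $c=c_q|\Omega|^{1-2/N-2/q}$ and $w=c\,\|f\|_q^{2-q}(f^*)^{q-2}$. This $w$ is continuous and nonincreasing, and H\"older's inequality gives $\int_{\Omega^*}wg^2\le c\|g\|_q^2$. The Euclidean inequality, applied to $g=|x|^{1-N/2}y(|x|)$, now gives $\int_0^R(y'^2-wy^2)r\,dr\ge0$ for $y\in C_0^\infty(0,R)$. By Sturm theory, $(r,rw)$ is a Bessel pair on $(0,R)$. Apply Theorem \ref{T3} with $\nu=\frac{N-2}2$.
\end{proof}

The sharp Euclidean inequalities of Terracini \cite{Te} and of Adimurthi, Filippas and Tertikas \cite{AFT} also carry over unchanged.

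\begin{corollary}\label{C4}
For $0<\alpha\le\frac{N-2}2$ and $f\in C_0^\infty(\M\setminus\{O\})$,
\[
\int_\M|\nabla f|^2-\Big(\frac{(N-2)^2}4-\alpha^2\Big)\int_\M\frac{f^2}{\rho^2}\ge\Big(\frac{2\alpha}{N-2}\Big)^{\frac{2(N-1)}N}S_{N,2}\|f\|_{2^*}^2 .
\]
For $R_0\ge Re^{1/(N-2)}$ and $f\in C_0^\infty(B_R\setminus\{O\})$,
\[
\int_{B_R}|\nabla f|^2-\frac{(N-2)^2}4\int_{B_R}\frac{f^2}{\rho^2}\ge\frac{S_{N,2}}{(N-2)^{\frac{2(N-1)}N}}\Big(\int_{B_R}\Big(\ln\frac{R_0}\rho\Big)^{-\frac{2(N-1)}{N-2}}|f|^{2^*}\Big)^{2/2^*}.
\]
\end{corollary}

\begin{proof}
Use Theorem \ref{T4} with $V=1$. Take first $\varphi=r^{1-N/2+\alpha}$ and $\psi=r^{1-N/2-\alpha}$, and then $\varphi=r^{1-N/2}$ and $\psi=\varphi\ln(R_0/r)$.
\end{proof}

\section{Hardy inequalities under the curvature bound of hyperbolic space}

Let $\M=\mathbb H^N$, or more generally let $K\le-1$ and assume $(I_1)$. Let $\Omega\subset\M$ be open, with the volume of a ball of radius $R$ in $\mathbb H^N$. Denote by $\lambda(R)$ the first Dirichlet eigenvalue of a disc of radius $R$ in $\mathbb H^2$.

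\begin{corollary}
For $N\ge3$ and $f\in C_0^\infty(\Omega)$,
\[
\int_\Omega|\nabla f|^2\ge\frac{(N-2)^2}4\int_\Omega\frac{f^2}{\sinh^2\rho}+\Big(\frac{N(N-2)}4+\lambda(R)\Big)\int_\Omega f^2 .
\]
For $N\ge4$ we also have
\[
\int_\Omega|\nabla f|^2\ge\frac{(N-1)(N-3)}4\int_\Omega\frac{f^2}{\sinh^2\rho}+\Big(\frac{(N-1)^2}4+\frac{\pi^2}{R^2}\Big)\int_\Omega f^2 .
\]
The coefficients of $\int f^2$ are optimal for balls of $\mathbb H^N$ centered at $O$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T3} with $n=2$ and $w=\lambda(R)$. Then apply it with $n=3$ and $w=1+\pi^2/R^2$, for which the solution is $\sin(\pi r/R)/\sinh r$. On $\mathbb H^N$, a radial function $f=(\sinh\rho)^{-\nu}y(\rho)$ satisfies
\[
\int\big(|\nabla f|^2-W_\nu f^2\big)=N\omega_N\int y'^2\sinh^{n-1}r\,dr .
\]
In both cases $w$ is the bottom of the spectrum of this one-dimensional problem, which gives optimality.
\end{proof}

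\section{Proofs of Theorems \ref{T1}--\ref{T4}}

\begin{proof}[Proof of Theorem \ref{T1}]
Primes denote derivatives along a ray from $O$. Put $e=\tr\mathcal E=\Delta\rho-(N-1)\ct$, so that $h'/h=\ct+e$. The traced Riccati equation $(\Delta\rho)'=-|\Hess\rho|^2-\Ric(\nabla\rho,\nabla\rho)$ and the relation $\ct'=b-\ct^2$ give
\[
e'=-2\,\ct\,e-|\mathcal E|^2-\Ric(\nabla\rho,\nabla\rho)-(N-1)b .
\]
Hence
\[
h''/h=(\ct+e)'+(\ct+e)^2=b+\mathcal K .
\]
Since $h(u,0)=0$ and $h'(u,0)=1$, variation of constants gives $h(u,r)=\s(r)+\int_0^r\s(r-t)(\mathcal Kh)(u,t)\,dt$. Multiplying by $\s(r)^{N-2}$, we obtain
\[
r^{N-1}J(u,r)=A_0(r)+\int_0^RA_t(r)\,(\mathcal Kh)(u,t)\,dt .
\]
Multiply this by $V|f_u'|^p-W|f_u|^p$ and integrate in $r$ and $u$. This proves the identity.

If $K\le-b$, then $-\Ric\ge(N-1)b$, and $\mathcal E\ge0$ by Hessian comparison. Thus $(\tr\mathcal E)^2\ge|\mathcal E|^2$ and $\mathcal K\ge0$.
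\end{proof}

The density $A_t$ is what results when a very large curvature acts in one transverse direction at distance $t$. Curvature concentrated in this way also appears in \cite{CGW}, for a different estimate. To prove necessity we must realize $A_t$ on a manifold in such a way that angular derivatives are negligible.

\begin{proof}[Proof of Theorem \ref{T2}]
Since $Q_0(y)=\lim_{t\to0}Q_t(y)$, Theorem \ref{T1} shows that (iii) implies (ii). Clearly (ii) implies (i). Integrating \eqref{pic} over $(t,R)$ shows that (iv) implies (iii), and gives the stated formula for $Q_t$.

\emph{(iii) implies (iv).} Fix $t>0$ and consider the integral equation
\[
X(r)=A_t(r)^{-1}\int_t^rA_t\big(W+(p-1)V^{1-p'}|X|^{p'}\big).
\]
Since $A_t$ increases, the contraction principle gives a continuous solution near $t$, with $X(t)=0$. Continue it as a solution of \eqref{ric}, and let $\varphi$ be the associated function with $\varphi(t)=1$. It suffices to exclude blow-up before $R$.

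We have $A_tX(r)\ge\int_t^rA_tW$. For an upper bound let $r<r_1<R$. Take $y=\varphi/\varphi(r)$ on $[t,r]$, $y(\tau)=(r_1-\tau)_+/(r_1-r)$ for $\tau\ge r$, and cut $y$ off in $(0,t)$. By density, (iii) applies to $y$. Using \eqref{pic} on $[t,r]$ we find
\begin{equation}\label{upper}
A_tX(r)\le\int_r^{r_1}\Big(\frac V{(r_1-r)^p}+|W|\Big)A_0\,d\tau .
\end{equation}
So $X$ is defined on all of $[t,R)$.

\emph{(i) implies (iii).} Suppose $Q_t(y)<0$. The map $\tau\mapsto Q_\tau(y)$ is continuous, so there is $0\le\eta\in C_0^\infty(0,R)$ with $\int Q_\tau(y)\eta(\tau)\,d\tau<0$. Put
\[
\Psi(r)=\int\s\big((r-\tau)_+\big)\eta(\tau)\,d\tau .
\]
Then $\Psi\ge0$ is smooth and vanishes near $0$. It satisfies $\Psi''\ge b\Psi$ and $\Psi'\ge\ct\,\Psi$, and
\begin{equation}\label{neg}
\int_0^R\big(V|y'|^p-W|y|^p\big)\s^{N-2}\Psi\,dr<0 .
\end{equation}

Let $(\mathbb X,g_0)$ be the simply connected space of dimension $N-1$ and curvature $-b$; this is a line if $N=2$. Let $r$ be the distance from a point $o\in\mathbb X$. For $\varepsilon>0$ set
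\[
F=\varepsilon\cosh(\sqrt b\,r)+\Psi(r),\qquad \M=\mathbb X\times\R,\qquad g=g_0+F^2dz^2,\qquad O=(o,0).
\]
Since $\ct^2\ge b$, we have $\Hess F\ge bFg_0$. By the warped product formula \cite{BO}, each sectional curvature of $\M$ is a convex combination of $-b$ and a number $-\Hess F(\xi,\xi)/F$ with $|\xi|=1$. So $K\le-b$. Also $\M$ is simply connected, and complete because $F\ge\varepsilon$. Since $F(o)=\varepsilon$,
\[
r\le\rho\le r+\varepsilon|z| .
\]

Fix $0\ne\chi\in C_0^\infty(-1,1)$. Put $T=\varepsilon^{\frac1{2p}-1}$ and $f=y(r)\chi(z/T)$. On the support of $f$ we have $0\le\rho-r\le\varepsilon^{1/(2p)}$. So $f$ is admissible for small $\varepsilon$, and $V(\rho)-V(r)$ and $W(\rho)-W(r)$ tend to zero uniformly there. The volume element is $F\s^{N-2}dr\,d\omega\,dz$, and
\[
|\nabla f|\le|y'\chi|+\frac{|y\chi'|}{TF}.
\]
The $p$-th power of the last term has integral at most $CT^{1-p}\varepsilon^{1-p}=CT\sqrt\varepsilon$. By Minkowski's inequality,
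\[
\limsup_{\varepsilon\to0}\frac1T\int_\M\big(V(\rho)|\nabla f|^p-W(\rho)|f|^p\big)\le|\mathbb S^{N-2}|\,\|\chi\|_p^p\int_0^R\big(V|y'|^p-W|y|^p\big)\s^{N-2}\Psi\,dr .
\]
By \eqref{neg}, this contradicts (i).
\end{proof}

For Theorem \ref{T3} we bound the perimeter of each level set of $f$ in two ways, by $(I_b)$ and by the flux of $\nabla\rho$. The ratio $\kappa$ of the two bounds decides how they are combined, through the following functions.

\begin{lemma}\label{L1}
Let $0<\delta<\frac12$. There are continuous functions $D,\Gamma$ and a $C^1$ function $G$ of $\kappa\in(0,\infty)$ such that $0\le\Gamma\le D$, $G'=2\delta\Gamma$, $D^2\le G$, and
\[
\kappa\Gamma\le G\le D\max\{1,\kappa\}-(D-\Gamma)\kappa,\qquad G+2\delta(G-\kappa\Gamma)\ge1 .
\]
\end{lemma}

\begin{proof}
For $\kappa\ge1$ take $G=\kappa^{2\delta}$ and $D=\Gamma=\kappa^{2\delta-1}$. All the conditions are immediate.

Let $\kappa_0=\delta^{1/(1-\delta)}$. For $\kappa_0\le\kappa\le1$ write $\epsilon=1-\kappa$ and take
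\[
D=1-\frac\delta{1-\delta}(\kappa^\delta-\kappa),\qquad G=D^2,\qquad\Gamma=\frac{D(D-\epsilon)}\kappa .
\]
Then $\kappa D'=\delta(D-\epsilon)$, so $G'=2\delta\Gamma$. Also $D'\ge0$, with equality at $\kappa_0$. Hence $\Gamma(\kappa_0)=0$, $1-\kappa_0=D(\kappa_0)\le D\le1$, and $0\le\Gamma\le D$. The identity $G=D\epsilon+\kappa\Gamma$ gives the two-sided bound on $G$. The binomial series gives $\kappa^\delta\le1-\delta\epsilon-\frac12\delta(1-\delta)\epsilon^2$, that is, $D+\delta\epsilon\ge1+\frac12\delta^2\epsilon^2$. Therefore
\[
G+2\delta(G-\kappa\Gamma)=(D+\delta\epsilon)^2-\delta^2\epsilon^2\ge1 .
\]

For $\kappa\le\kappa_0$ keep the values taken at $\kappa_0$. Then $\Gamma=0$ and $G=D(1-\kappa_0)\le D(1-\kappa)$, so the conditions persist. The pieces agree at $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: reductions.} Approximate $|f|$ in $H^1$ by nonnegative functions in $C_0^\infty(\Omega)$. Approximate such a function within $\varepsilon$ in $C^1$, near its support, by a Morse function $F$, and pass to $(F-2\varepsilon)_+$ extended by zero. The left side of the inequality is continuous in $H^1$ by Hardy's inequality. The right side is lower semicontinuous by Fatou's lemma. So we may assume that $f\ge0$ has compact support in $\Omega$ and is locally the positive part of a Morse function.

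For $0\le t<T=\max f$ put
\[
E_t=\{f>t\},\qquad P(t)=|\partial E_t|,\qquad v(t)=|E_t|,\qquad m(t)=\int_{E_t}\ct(\rho).
\]
The functions $v$ and $m$ are absolutely continuous, because $\nabla f\ne0$ almost everywhere in $E_0$. Let $r(t)$ be the radius of $E_t^*$, so that $r(t)\le r(0)<R$. Put
\[
\Sigma(t)=N\omega_N\s(r(t))^{N-1},\qquad\kappa(t)=\frac{(N-1)m(t)}{\Sigma(t)}.
\]
By $(I_b)$ we have $P\ge\Sigma$. Integrating $\Delta\rho\ge(N-1)\ct(\rho)$ over $E_t$ gives $P\ge(N-1)m$. Thus, for almost every $t$,
\begin{equation}\label{two}
P\ge\Sigma\max\{1,\kappa\}.
\end{equation}

Let $\varphi$ be the positive solution for the given Bessel pair, and let $X=-\varphi'/\varphi$. Then
\begin{equation}\label{X}
X'+(N-1-2\nu)\ct\,X=w+X^2 .
\end{equation}
The function $\s^{n-1}\varphi'$ is nonincreasing. If it were positive somewhere, $\varphi$ would become negative near $0$, since $n\ge2$. So $X\ge0$. As $(\s^{n-1}X)'\ge\s^{n-1}w$, with $w$ nonincreasing and $\s'$ nondecreasing,
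\[
\s^{n-1}X(r)\ge w(r)\int_0^r\s^{n-1}\ge\frac{w(r)\s(r)^n}{n\,\s'(r)} .
\]
In other words,
\begin{equation}\label{Xlow}
\ct\,X\ge w/n .
\end{equation}

\emph{Step 2: a lower bound with free multipliers.} Let $a\ge\gamma\ge0$ be bounded Borel functions of $t$. Put $\beta=a-\gamma$, $\zeta=\nu\,\ct(\rho)$, and
\[
Y=f\big[a(f)+(\zeta-\beta(f))_+\big]=f\max\{a(f),\zeta+\gamma(f)\}.
\]
Then $Y^2\le f^2(\zeta^2+2\gamma(f)\zeta+a(f)^2)$. For a constant $\beta$ we have, almost everywhere,
\[
\dv\big((\zeta-\beta)_+\nabla\rho\big)\ge\zeta'+(N-1)\ct(\rho)(\zeta-\beta).
\]
Where $\zeta>\beta$ this is the Laplacian comparison, and elsewhere the right side is negative. The singularity at $O$ carries no flux, since $N\ge3$. Note also that $\zeta'+(N-1)\ct(\rho)\zeta=W_\nu(\rho)+\zeta^2$. The coarea formula and the divergence theorem on $E_t$ therefore give
\begin{align*}
2\int Y|\nabla f|&=\int_0^T2t\Big[aP+\int_{\partial E_t}(\zeta-\beta(t))_+\Big]dt\\
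&\ge\int_0^T2t\big[aP-(N-1)\beta m\big]dt+\int(W_\nu+\zeta^2)f^2 .
\end{align*}
Let a dot denote $-d/dt$, so that $\dot v,\dot m\ge0$. From $|\nabla f|^2\ge2Y|\nabla f|-Y^2$ we obtain
\begin{equation}\label{free}
\int\big(|\nabla f|^2-W_\nu f^2\big)\ge\int_0^T2t\big[aP-(N-1)\beta m\big]dt-\int_0^Tt^2\big[2\nu\gamma\dot m+a^2\dot v\big]dt .
\end{equation}

\emph{Step 3: choice of the multipliers.} Apply Lemma \ref{L1} with $\delta=\nu/(N-1)$. From now on $X,w,\ct$ are evaluated at $r(t)$, and $D,\Gamma,G$ at $\kappa(t)$. Fix $t_1<T$. Take $a=XD$ and $\gamma=X\Gamma$ for $t<t_1$, and $a=\gamma=0$ otherwise. The function
\[
\Phi=\Sigma XG
\]
is nonnegative and absolutely continuous on $[0,t_1]$. By \eqref{two} and Lemma \ref{L1}, $aP-(N-1)\beta m\ge\Phi$ there. Moreover,
\[
\int_0^{t_1}2t\Phi\,dt=t_1^2\Phi(t_1)+\int_0^{t_1}t^2\dot\Phi\,dt\ge\int_0^{t_1}t^2\dot\Phi\,dt .
\]
We have $\dot v=\Sigma\dot r$, $\dot\Sigma=(N-1)\ct\,\dot v$ and $\Sigma\dot\kappa=(N-1)\dot m-\kappa\dot\Sigma$. Since $G'=2\delta\Gamma$,
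\[
\dot\Phi=\big[G\big(X'+(N-1)\ct\,X\big)-2\nu\kappa\Gamma\,\ct\,X\big]\dot v+2\nu\gamma\dot m .
\]
The terms in $\dot m$ therefore cancel in \eqref{free}. By \eqref{X}, \eqref{Xlow} and Lemma \ref{L1},
\begin{align*}
\dot\Phi-2\nu\gamma\dot m-a^2\dot v&=\big[Gw+(G-D^2)X^2+2\nu(G-\kappa\Gamma)\ct\,X\big]\dot v\\
&\ge\Big[G+\frac{2\nu}n(G-\kappa\Gamma)\Big]w\dot v\ge w\dot v .
\end{align*}
The last step uses $n\le N-1$; this is the only place where $\nu\ge\frac12$ is needed. Hence
\[
\int\big(|\nabla f|^2-W_\nu f^2\big)\ge\int_0^{t_1}t^2w(r(t))\dot v\,dt .
\]
As $t_1\uparrow T$, the right side tends to $\int_{\Omega^*}w(f^*)^2$. Inequality \eqref{BV} is the case $b=0$, $n=2$, $w=z_0^2/R^2$.
\end{proof}

Theorem \ref{T4} rests on a weighted isoperimetric inequality. On $\R^N$, inequalities of this type come from a radial change of variables; see \cite{CC,Ho,ABCMP}. That argument does not transfer directly, because the changed metric need not have nonpositive curvature. We apply $(I_0)$ to all the sets $E\cap B_r$ instead.

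\begin{lemma}\label{L2}
Let $\M$ be a Cartan--Hadamard manifold that satisfies $(I_0)$. Let $\sigma\in C^1(0,R)$ with $\sigma,\sigma'>0$ and $\sigma/r$ nonincreasing. Put $g=(\sigma/r)^{N-1}$, and let $\mu$ be the measure with density $(g\sigma')(\rho)$. Then every smooth open set $E\Subset B_R\setminus\{O\}$ satisfies
\[
\int_{\partial E}g(\rho)\ge N\omega_N^{1/N}\mu(E)^{\frac{N-1}N}.
\]
\end{lemma}

\begin{proof}
Put $k=N/(N-1)$, $C=(N\omega_N^{1/N})^k$ and $Q=\int_{\partial E}g(\rho)$. Choose $R_1<R$ with $\overline E\subset B_{R_1}$, and define
\[
m(r)=|E\cap B_r|,\qquad L(r)=|E\cap\partial B_r|,\qquad P(r)=|\partial E\cap B_r|,\qquad F=P+L .
\]
For almost every $r$, we have $m'=L$, and $F$ is the perimeter of $E\cap B_r$. Then $F^k\ge Cm$ by $(I_0)$, and $Nm\le rF$ because $\dv(\rho\nabla\rho)\ge N$. Consequently
\begin{equation}\label{mix}
F^{k-1}P\ge C\Big(m-\frac{rL}N\Big).
\end{equation}
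This is trivial if $F=0$, and otherwise it follows from $F^{k-1}P=F^k(1-L/F)\ge Cm(1-L/F)$.

Since $r^{N-1}g$ increases, $\dv(g\nabla\rho)\ge0$. Integrating over $E\setminus B_r$ gives $g(r)L(r)\le\int_{\partial E\setminus B_r}g$. Put $\Pi(r)=\int_0^r(-g')P$, so that $\int_{\partial E\cap B_r}g=gP+\Pi$. It follows that $Q-\Pi\ge gF$ almost everywhere, with equality at $R_1$. Using $g'\le0$ and \eqref{mix},
\begin{align*}
Q^k&=(gF)^k(R_1)+\int_0^{R_1}k(Q-\Pi)^{k-1}\Pi'\,dr\\
&\ge C(g^km)(R_1)-\int_0^{R_1}(g^k)'F^{k-1}P\,dr\\
&\ge C(g^km)(R_1)-C\int_0^{R_1}(g^k)'\Big(m-\frac{rL}N\Big)dr=C\int_0^{R_1}\Big(g^k+\frac rN(g^k)'\Big)L\,dr .
\end{align*}
Finally $g^k+\frac rN(g^k)'=g\sigma'$, so the last integral is $\mu(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
First let $\sigma,g,\mu$ be as in Lemma \ref{L2}, let $1<p<N$, and let $v\in C_0^\infty(B_R\setminus\{O\})$. For almost every $t>0$, H\"older's inequality gives
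\[
\Big(\int_{|v|=t}g\Big)^p\le\int_{|v|=t}g\sigma'^{\,1-p}|\nabla v|^{p-1}\,\Big(\int_{|v|=t}\frac{g\sigma'}{|\nabla v|}\Big)^{p-1}.
\]
The last integral is at most $-\frac d{dt}\mu\{|v|>t\}$. Let $v^\#$ be the radially nonincreasing function on $\R^N$ with $|\{v^\#>t\}|=\mu\{|v|>t\}$. Lemma \ref{L2} and the coarea formula give, as in the classical P\'olya--Szeg\H{o} argument \cite{Ta},
\begin{equation}\label{PS}
\int_{B_R}g\sigma'^{\,1-p}|\nabla v|^p\ge\int_{\R^N}|\nabla v^\#|^p\,dx\ge S_{N,p}\Big(\int|v|^{p^*}d\mu\Big)^{p/p^*}.
\end{equation}
By density, the inequality between the outer terms also holds for $v\in C_0^1(B_R\setminus\{O\})$.

The Wronskian $r^{N-1}V(\varphi'\psi-\varphi\psi')$ is a positive constant. Rescale $\psi$ so that it equals $N-2$, and put $\sigma=(\varphi/\psi)^{1/(N-2)}$. Then $r\sigma'/\sigma=\theta\in(0,1]$, so Lemma \ref{L2} applies. Moreover
\[
\frac g{\sigma'}=V\varphi^2,\qquad g\sigma'=V^{\frac N{N-2}}\theta^{\frac{2(N-1)}{N-2}}\varphi^{2^*}.
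\]
Put $X=-V\varphi'/\varphi\ge0$ and $v=f/\varphi$. The equation for $\varphi$ and $\Delta\rho\ge(N-1)/\rho$ give the pointwise form of the estimate in \cite{FLLM}:
\[
V|\nabla f|^2-Wf^2\ge V\varphi^2|\nabla v|^2-\dv(Xf^2\nabla\rho).
\]
Integrate this and apply \eqref{PS} with $p=2$ to obtain the theorem.

On $\R^N$, for $f=\varphi\,y(\sigma)$, the substitution $r\mapsto\sigma$ turns the inequality into the Sobolev inequality for the radial function $y$. If $\sigma(0+)=0$, this is posed on a punctured ball or on $\R^N\setminus\{0\}$, where $S_{N,2}$ is the best constant for radial functions.
\end{proof}

\end{document}
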